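\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\NAP}{\mathcal{NAP}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Qd}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{On the polynomial Bishop-Phelps theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For arbitrary real Banach spaces $X$ and $Y$ and every $N\ge 2$, we prove that the norm attaining polynomials are dense in the space of approximable $N$-homogeneous polynomials from $X$ to $Y$. The proof rests on a variational principle, valid in every real Banach space, whose perturbations are sums of squares of affine functions. It follows that the scalar-valued polynomial Bishop-Phelps theorem holds in all degrees for every equivalent norm on real $c_0$, so it does not characterize the Radon-Nikod\'ym property. Examples on spaces containing $c_0$ show that approximability cannot be relaxed. We also obtain a Bollob\'as type theorem for finite type polynomials, with a modulus that does not depend on the space.
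\end{abstract}

\maketitle

\section*{Introduction}

Bishop and Phelps \cite{BP} proved that every continuous linear functional on a Banach space is a limit of functionals that attain their norm. The analogous statement is false for operators \cite{Lind}, and also for scalar-valued bilinear forms and homogeneous polynomials \cite{AAP,JP}. One way to recover it is to allow the norm to be attained in the bidual, as Lindenstrauss did for operators \cite{Lind}. For polynomials, this was done by Aron, Garc\'ia and Maestre \cite{ArGM} in degree two. Carando, Lassalle and Mazzitelli \cite{CLM} obtained all degrees when the dual of the domain is separable and has the approximation property, and Falc\'o \cite{Falco} has recently removed every restriction on the spaces.

This leaves the original question of which polynomials can be approximated by polynomials attaining their norm \emph{on the space itself}. The general positive results known to us depend on the geometry of the domain. The Radon-Nikod\'ym property is sufficient, by work of Aron, Finet and Werner \cite{AFW} and of Choi and Kim \cite{ChoiKim}. Polynomials of finite type can also be handled when there are enough finite rank projections of norm one, for instance when the space has a monotone shrinking basis (see \cite{ChoiKim,JP}, and \cite{JW} for operators). That argument is isometric, and it gives nothing for a general equivalent norm on $c_0$. Lindenstrauss type theorems do not help either, since the Aron-Berner extension of a finite type polynomial attains its norm simply by weak-star compactness. Our purpose is to show that, over the real field, finite type polynomials satisfy the Bishop-Phelps theorem with no hypothesis on the spaces.

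We begin with a variational principle (Theorem~\ref{principle}). It concerns functions on a closed convex set that become concave after subtracting a quadratic form of finite rank, and it says that such a function attains its maximum after a small perturbation by a polynomial of degree two. Stegall's principle \cite{Steg} requires the Radon-Nikod\'ym property, and the perturbations of Borwein and Preiss \cite{BoPr} are only as smooth as the norm. Here the space is arbitrary. From this principle we deduce Theorem~\ref{main}: if $X$ and $Y$ are real Banach spaces and $N\ge2$, every approximable $N$-homogeneous polynomial from $X$ to $Y$ is a limit of norm attaining approximable ones. The case $N=1$ would be the problem of Johnson and Wolfe \cite{JW} on finite rank operators. Our method needs a quadratic term and does not decide that case. It also relies on the sign of that term, and we make no claim about complex polynomials.

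Bourgain \cite{Bour} and Huff \cite{Huff} showed that $X$ has the Radon-Nikod\'ym property precisely when the norm attaining operators from $X$ into any Banach space are dense, for every equivalent norm on $X$. There is no such theorem for real scalar-valued polynomials: the norm attaining ones are dense, in all degrees, for every equivalent norm on $c_0$ (Example~\ref{c0}). The class of approximable polynomials cannot be enlarged in Theorem~\ref{main}. On subspaces of $c_0$, it is exactly the closure of the norm attaining $2$-homogeneous polynomials (Proposition~\ref{subspaces}). Moreover, a space which contains $c_0$ and carries a quadratic form that is not weakly sequentially continuous can be renormed to fail the polynomial Bishop-Phelps theorem in every degree $N\geq 2$ (Theorem~\ref{renorming}). Together, these results identify the real spaces with a shrinking unconditional basis on which the theorem holds in degree two for all equivalent norms (Corollary~\ref{characterization}).

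In the refinement of the Bishop-Phelps theorem due to Bollob\'as \cite{Boll}, the point where the norm is almost attained is approximated as well. For general polynomials this fails even in the bidual \cite{CLM}. We show that it holds for scalar-valued polynomials of finite type on every real Banach space, with a power type modulus that depends only on the degree and on the number of functionals involved (Theorem~\ref{bollobas}). The dependence on this number cannot be removed (Proposition~\ref{no uniform}).

Background on polynomials may be found in \cite{Din}, and the history of norm attaining mappings in \cite{Aco}.

\section{Preliminaries}

All Banach spaces are real. We write $X'$, $B_X$ and $S_X$ for the dual, the closed unit ball and the unit sphere of $X$, and $|\cdot|$ for the Euclidean norm of $\R^d$. The space $\Pol(^NX;Y)$ of continuous $N$-homogeneous polynomials from $X$ to $Y$ carries the norm $\|P\|=\sup_{B_X}\|P(x)\|$, and $\NAP(^NX;Y)$ is the set of polynomials for which this supremum is attained. We drop $Y$ from the notation when $Y=\R$. The symmetric $N$-linear map $\check P$ associated to $P$ satisfies $\|\check P\|\le \frac{N^N}{N!}\|P\|$.

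The polynomials of \emph{finite type} are the finite sums $\sum_j x_j'(\cdot)^Ny_j$ with $x_j'\in X'$ and $y_j\in Y$. By polarization, these are the maps $p\circ T$, where $T\colon X\to\R^d$ is a bounded operator and $p$ is an $N$-homogeneous polynomial from $\R^d$ to a finite dimensional subspace of $Y$. Their closure $\Pol_A(^NX;Y)$ is the space of \emph{approximable} polynomials. The product of an approximable polynomial and a power of a functional is approximable. We shall use three classical facts (see also \cite[Chapter~2]{Din}).
\begin{enumerate}
\item[(F1)] If $X'$ has the approximation property, every homogeneous polynomial on $X$ that is weakly continuous on bounded sets is approximable \cite{AHV,AP}.
\item[(F2)] If $X$ does not contain $\ell_1$, every weakly sequentially continuous polynomial on $X$ is weakly continuous on bounded sets \cite{AHV}.
\item[(F3)] If $X$ has the Dunford-Pettis property, every scalar-valued polynomial on $X$ is weakly sequentially continuous \cite{Ryan}.
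\end{enumerate}

For $\beta>0$, let $\Sq(\beta)$ be the set of quadratic forms on $X$ that can be written as
$$
r(h)=\sum_n g_n(h)^2,\qquad\text{with } g_n\in X' \text{ and } \sum_n\|g_n\|^2\le\beta .
$$
Such a form is convex and approximable, and $\|\check r\|\le\beta$. If $r_j\in\Sq(\beta_j)$ and $\sum_j\beta_j<\infty$, then $\sum_j r_j\in\Sq(\sum_j\beta_j)$. For an operator $T\colon X\to\R^d$, the form $|T\cdot|^2$ belongs to $\Sq(K)$ as soon as $K\ge d\|T\|^2$.

We denote by $\Qd(X;Y)$ the space of maps $W=W_0+W_1+W_2$, where $W_0\in Y$ is constant and $W_k\in\Pol_A(^kX;Y)$ for $k=1,2$. We put $\|W\|_{\Qd}=\|W_0\|+\|W_1\|+\|W_2\|$. If $a\in B_X$, $f\in X'$, $\|f\|\le\beta$ and $r\in\Sq(\beta)$, expanding the square gives
\begin{equation}\label{size}
\|f(\cdot-a)+r(\cdot-a)\|_{\Qd}\le 6\beta .
\end{equation}

Finally, our negative results use an observation which is also behind the examples in \cite{AAP,JP}. If $Q\in\Pol(^2X)$, $Q(a)=\|Q\|$ and $a\pm h\in B_X$, then
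\begin{equation}\label{midpoint}
2Q(h)=Q(a+h)+Q(a-h)-2Q(a)\le0 .
\end{equation}

\section{A variational principle and the polynomial Bishop-Phelps theorem}

The following lemma is the core of the paper. It halves the error of an approximate maximizer at the cost of a short move and a small sum of squares. The idea is to replace the function by finitely many concave ones, each of which can be lowered by means of the Hahn-Banach theorem.

\begin{lemma}\label{step}
Let $C\subset X$ be convex and let $T\colon X\to\R^d$ be an operator with $|T\cdot|^2\in\Sq(K)$. Let $\psi\colon C\to\R$ be bounded above, with $\psi-|T\cdot|^2$ concave. Suppose that $\eta,\delta>0$, that $0<\lambda\le1$, and that $z\in C$ satisfies $\psi(z)\ge\sup_C\psi-\eta$. Then there exist $\tilde z\in C$ with $\|\tilde z-z\|<\delta$ and
$$
r\in\Sq\Big(\lambda K+2\Big(\frac5{\sqrt\lambda}\Big)^d\frac{\eta}{\delta^2}\Big)
$$
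such that the function $\tilde\psi=\psi-r(\cdot-z)$ satisfies $\tilde\psi(\tilde z)\ge\sup_C\tilde\psi-\eta/2$.
\end{lemma}

\begin{proof}
A translation changes $|T\cdot|^2$ by an affine function, so we may assume that $z=0$. Take a maximal family $t_1=0,t_2,\dots,t_M$ of points in the ball of $\R^d$ of radius $\sqrt{\eta/\lambda}$ whose mutual distances exceed $\sqrt\eta/2$. Comparing volumes, $M\le(1+4/\sqrt\lambda)^d\le(5/\sqrt\lambda)^d$. The functions
$$
\psi_i(x)=\psi(x)-\lambda|Tx|^2-|Tx-t_i|^2\qquad(1\le i\le M)
$$
are concave on $C$ and bounded above by $\psi(0)+\eta$. For a finite sum $q$ of squares of functionals, put
$$
s_i(q)=\sup_C(\psi_i-q)\qquad\text{and}\qquad s(q)=\max_i s_i(q).
$$
Since $\psi_1(0)=\psi(0)$ and $q(0)=0$, we always have $s(q)\ge\psi(0)$. We claim that
\begin{equation}\label{pieces}
\psi(x)-\lambda|Tx|^2-q(x)\le s(q)+\eta/4\qquad\text{for all }x\in C.
\end{equation}
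Indeed, if $|Tx|^2>\eta/\lambda$, the left-hand side is at most $\psi(0)$. Otherwise $|Tx-t_i|^2\le\eta/4$ for some $i$, and the left-hand side is at most $\psi_i(x)-q(x)+\eta/4$.

Starting from $q=0$, we repeat the following procedure. Choose $i$ with $s_i(q)=s(q)$, and consider the nonempty convex set
$$
A=\{x\in C:\ \psi_i(x)-q(x)>s(q)-\eta/4\}.
$$
If $A$ contains a point of norm less than $\delta$, we stop. If not, we separate $A$ from the open ball of radius $\delta$ and obtain $g\in S_{X'}$ with $g\ge\delta$ on $A$. We then replace $q$ by
$$
q+\frac{\eta}{4\delta^2}\,g^2 .
$$
The new function $\psi_i-q$ is bounded by the old value of $s(q)-\eta/4$, both on $A$ and off $A$. Thus $s_i$ decreases by at least $\eta/4$, while no $s_j$ increases.

Each $s_i$ is initially at most $\psi(0)+\eta$, and $i$ can be chosen only while $s_i\ge\psi(0)$. Hence each index causes at most five replacements. The procedure therefore stops, with $q\in\Sq(5M\eta/(4\delta^2))$ and a point $\tilde z\in A$ such that $\|\tilde z\|<\delta$. Let $r=\lambda|T\cdot|^2+q$. By \eqref{pieces},
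$$
\psi(\tilde z)-r(\tilde z)\ge\psi_i(\tilde z)-q(\tilde z)>s(q)-\eta/4\ge\sup_C(\psi-r)-\eta/2 .\qedhere
$$
\end{proof}

We now iterate the lemma, following the scheme of Borwein and Preiss \cite{BoPr}.

\begin{theorem}\label{principle}
For $d\in\N$ and $K>0$ there is a constant $c=c(d,K)\in(0,1)$ with the following property. Let $C$ be a closed convex subset of a real Banach space $X$, and let $T\colon X\to\R^d$ be an operator with $|T\cdot|^2\in\Sq(K)$. Let $\varphi\colon C\to\R$ be upper semicontinuous and bounded above, with $\varphi-|T\cdot|^2$ concave. If $0<\eps\le1$ and $x_0\in C$ satisfies
$$
\varphi(x_0)\ge\sup_C\varphi-c\,\eps^{3+d/2},
$$
then there exist $a\in C$, $f\in X'$ and $r\in\Sq(\eps)$ such that $\|a-x_0\|\le\eps$, $\|f\|\le\eps$ and
\begin{equation}\label{support}
\varphi(x)\le\varphi(a)+f(x-a)+r(x-a)\qquad\text{for all }x\in C.
\end{equation}
\end{theorem}

\begin{proof}
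For $j\ge1$ put
$$
\delta_j=\frac{\eps}{4j^2},\qquad\lambda_j=\frac{\eps}{4(K+1)j^2},\qquad\eta_j=2^{1-j}c\,\eps^{3+d/2},
$$
and
$$
\beta_j=\lambda_jK+2\Big(\frac5{\sqrt{\lambda_j}}\Big)^d\frac{\eta_j}{\delta_j^2}
=\lambda_jK+64\cdot10^d(K+1)^{d/2}\,c\,\eps\,j^{d+4}2^{-j}.
$$
The sums $\sum_j\delta_j$ and $\sum_j\lambda_jK$ are less than $\eps/2$. So we can choose $c\in(0,1)$, depending only on $d$ and $K$, such that $\sum_j\beta_j\le\eps$.

Let $z_1=x_0$ and $\varphi_1=\varphi$. Subtracting a convex function preserves the concavity hypothesis of Lemma~\ref{step}. Hence the lemma provides, inductively, points $z_j\in C$ and forms $r_j\in\Sq(\beta_j)$ such that
$$
\varphi_{j+1}=\varphi_j-r_j(\cdot-z_j),\qquad\|z_{j+1}-z_j\|<\delta_j,\qquad\varphi_j(z_j)\ge\sup_C\varphi_j-\eta_j .
$$
The sequence $(z_j)_j$ converges to some $a\in C$, and $\|z_j-a\|\le\eps/2$ for all $j$. The series $q=\sum_jr_j(\cdot-z_j)$ converges uniformly on bounded sets. Letting $j\to\infty$ in $\varphi_j(x)\le\varphi_j(z_j)+\eta_j$ and using upper semicontinuity, we get
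$$
\varphi(x)-q(x)\le\varphi(a)-q(a)\qquad\text{for all }x\in C.
$$
Finally, $q(x)-q(a)=f(x-a)+r(x-a)$, where $r=\sum_jr_j\in\Sq(\eps)$ and the functional $f=2\sum_j\check r_j(a-z_j,\cdot)$ has norm at most $\eps^2$.
\end{proof}

If $C$ is bounded, the theorem applies to $\varphi=\Phi\circ T$ for every $C^2$ function $\Phi$ on $\R^d$. Indeed, the Hessian of $\Phi$ is bounded on $T(C)$, so it suffices to replace $T$ by a large multiple.

The perturbation in \eqref{support} is not homogeneous. The next lemma corrects this, using a term $u^Ny$ of the kind that appears in \cite{Lind,ChoiKim}.

\begin{lemma}\label{homogenization}
Let $N\ge2$, $P\in\Pol(^NX;Y)$ and $W\in\Qd(X;Y)$, with $\gamma=\|W\|_{\Qd}<\|P\|/2$. Suppose that $\|P(\cdot)+W(\cdot)\|$ attains its supremum over $B_X$ at $a$. Then $\|a\|=1$, and there is $Q\in\Pol(^NX;Y)$ attaining its norm at $a$ such that $Q-P$ is approximable and $\|Q-P\|\le2\gamma$.
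\end{lemma}

\begin{proof}
Let $m=\|(P+W)(a)\|$, so that $m\ge\|P\|-\gamma>\gamma$. For $s>1$ we have
$$
(P+W)(sa)=s^N(P+W)(a)-\sum_{k=0}^2(s^N-s^k)W_k(a),
$$
and this vector has norm at least $s^Nm-(s^N-1)\gamma>m$. Therefore $\|a\|=1$. Take $u\in S_{X'}$ with $u(a)=1$, put $y=(P+W)(a)/m$, and define
$$
Q=P+\sum_{k=0}^2u^{N-k}W_k+\gamma\,u^Ny .
$$
Then $Q(a)=(m+\gamma)y$. If $x\in B_X$ and $s=u(x)\ge0$, then
$$
\|Q(x)\|\le m+\sum_{k=0}^2(1-s^{N-k})\|W_k\|+\gamma s^N\le m+\gamma .
$$
As $\|Q(-x)\|=\|Q(x)\|$, the polynomial $Q$ attains its norm at $a$. The remaining assertions are clear from its definition.
\end{proof}

These results already settle the scalar-valued case (see the proof of Theorem~\ref{bollobas}). For vector-valued polynomials we must deal with the lack of smoothness of the norm in the range. We do so by translating the range, so that the maximum occurs where the norm is well behaved.

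Let $F\ne\{0\}$ be a finite dimensional normed space, equipped with an auxiliary inner product whose norm $|\cdot|$ dominates $\|\cdot\|$. We say that $y\in F$ is \emph{regular} if there is a polynomial $J$ on $F$ of degree at most two such that $\|y+v\|=\|y\|+J(v)+o(|v|^2)$ as $v\to0$. By Alexandrov's theorem \cite[Theorem~A.2]{CIL}, almost every point is regular. The proof of the following lemma combines sup-convolution with the argument of Jensen's lemma, as in the theory of viscosity solutions \cite[Appendix]{CIL}.

\begin{lemma}\label{jensen}
Let $S\subset F$ be compact and nonempty, and let $0<\alpha\le1$. There exist $s_0\in S$ and $\tau,w\in F$, with $|\tau|\le\alpha$ and $|w|\le\alpha$, such that $s_0+\tau$ is regular and
\begin{equation}\label{touch}
\|s+\tau\|\le\|s_0+\tau\|+\langle w,s-s_0\rangle+\alpha|s-s_0|^2\qquad\text{for all }s\in S.
\end{equation}
\end{lemma}

\begin{proof}
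Let $\Theta(y)=\max_{s\in S}(\|y\|-\alpha^{-1}|y-s|^2)$. This function attains its maximum over $F$ at some point $y_1$. Put $\Theta_1=\Theta-\alpha|\cdot-y_1|^2$ and $\Lambda=\alpha+\alpha^{-1}$, so that $\Theta_1+\Lambda|\cdot|^2$ is convex. Call $(y,v)$ a \emph{contact pair} if $|v|\le\alpha/3$ and $y$ maximizes $\Theta_1-\langle v,\cdot\rangle$ over $F$. Every $v$ with $|v|\le\alpha/3$ belongs to a contact pair, and comparison with $y_1$ shows that $|y-y_1|\le|v|/\alpha$.

Let $(y,v)$ and $(\bar y,\bar v)$ be contact pairs, and let $k\in F$. Convexity gives $\Theta_1(y+k)+\Theta_1(y-k)\ge2\Theta_1(y)-2\Lambda|k|^2$, and $\Theta_1(y-k)\le\Theta_1(y)-\langle v,k\rangle$. Therefore
\begin{align*}
\Theta_1(y)+\langle v,k\rangle-2\Lambda|k|^2\le\Theta_1(y+k)
&\le\Theta_1(\bar y)+\langle\bar v,y+k-\bar y\rangle\\
&\le\Theta_1(y)+\langle v,\bar y-y\rangle+\langle\bar v,y+k-\bar y\rangle .
\end{align*}
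Taking $k=(v-\bar v)/(4\Lambda)$, we get $|v-\bar v|\le8\Lambda|y-\bar y|$. Thus $y\mapsto v$ is a Lipschitz map onto a ball, and its domain cannot be a null set. So there is a contact pair $(y_0,v)$ with $y_0$ regular.

With $w=v+2\alpha(y_0-y_1)$ we have $|w|\le\alpha$ and
\begin{equation}\label{theta}
\Theta(y)\le\Theta(y_0)+\langle w,y-y_0\rangle+\alpha|y-y_0|^2\qquad\text{for all }y\in F.
\end{equation}
Choose $s_0\in S$ such that $\Theta(y_0)=\|y_0\|-\alpha^{-1}|y_0-s_0|^2$, and let $\tau=y_0-s_0$. Since $\Theta(s+\tau)\ge\|s+\tau\|-\alpha^{-1}|\tau|^2$ for $s\in S$, inequality \eqref{theta} yields \eqref{touch}. Also, for $0<\kappa<1$,
$$
\Theta(y_0-\kappa\tau)\ge\|y_0\|-\kappa|\tau|-\alpha^{-1}(1-\kappa)^2|\tau|^2 .
$$
Inserting this in \eqref{theta} and letting $\kappa\to0$ gives $2\alpha^{-1}|\tau|\le1+|w|\le2$.
\end{proof}

In the next two statements, $C$ is a nonempty closed convex subset of $B_X$, $T\colon X\to\R^d$ is an operator, and $p\colon\R^d\to F$ is a polynomial, not necessarily homogeneous. We write $G=p\circ T$ and denote by $D$ the compact convex set $\overline{T(C)}$.

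\begin{lemma}\label{vector support}
For every $\eps>0$ there exist $a\in C$, $\tau_1\in F$, $f\in X'$ and $r\in\Sq(\eps)$ such that $\|\tau_1\|\le\eps$, $\|f\|\le\eps$ and
$$
\|G(x)+\tau_1\|\le\|G(a)+\tau_1\|+f(x-a)+r(x-a)\qquad\text{for all }x\in C.
$$
\end{lemma}

\begin{proof}
Fix $L\ge1$ such that, for $t,\bar t\in D$, the derivative $dp(t)$ has Euclidean operator norm at most $L$ and
$$
|p(\bar t)-p(t)|\le L|\bar t-t|,\qquad|p(\bar t)-p(t)-dp(t)(\bar t-t)|\le L|\bar t-t|^2 .
$$
Let $0<\alpha\le1$. Apply Lemma~\ref{jensen} to $S=p(D)$, and write $s_0=p(t_0)$ with $t_0\in D$, and $y_0=s_0+\tau$. Since $y_0$ is regular, there are $\rho>0$ and a polynomial $J$ of degree at most two such that
\begin{equation}\label{taylor}
\big|\,\|y_0+v\|-\|y_0\|-J(v)\,\big|\le\alpha|v|^2\qquad\text{whenever }|v|\le2L\rho .
\end{equation}
Define
$$
H(v)=J(v)-\langle w,v\rangle-2\alpha|v|^2,\qquad C_0=\{x\in C:|Tx-t_0|\le\rho\},
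$$
and let $\varphi(x)=H(G(x)-s_0)$. By \eqref{touch} and \eqref{taylor}, $\varphi\le0$ on $C_0$. Moreover, $C_0$ contains points with $Tx$ arbitrarily close to $t_0$, and $\varphi(x)\to0$ as $Tx\to t_0$. We may therefore apply Theorem~\ref{principle} starting from such a point. For any $\sigma>0$ we obtain $a\in C_0$, $f_1\in X'$ and $r_1\in\Sq(\sigma)$ with $|Ta-t_0|\le\sigma$, $\|f_1\|\le\sigma$ and
\begin{equation}\label{local}
\varphi(x)-\varphi(a)\le f_1(x-a)+r_1(x-a)\qquad\text{for all }x\in C_0 .
\end{equation}

Put $v_0=G(a)-s_0$ and $\tau_1=\tau-v_0$. For $x\in C$ write $h=x-a$ and $v=G(x)-G(a)$, so that $G(x)+\tau_1=y_0+v$. Since $H$ has degree at most two and $H(0)=0$,
$$
\varphi(x)-\varphi(a)=H(v+v_0)-H(v_0)=H(v)+\langle w_1,v\rangle,
$$
where $w_1\in F$ depends linearly on $v_0$. Both $v_0$ and $w_1$ tend to zero with $\sigma$. We claim that, if $\sigma$ is small enough, then for all $x\in C$
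\begin{equation}\label{global}
\|y_0+v\|\le\|y_0\|+\langle w-w_1,v\rangle+3\alpha|v|^2+\alpha|Th|^2+f_1(h)+r_1(h).
\end{equation}
For $x\in C_0$ we have $|v|\le2L\rho$, so \eqref{taylor} gives $\|y_0+v\|\le\|y_0\|+H(v)+\langle w,v\rangle+3\alpha|v|^2$, and \eqref{global} follows from \eqref{local}. For $x\in C\setminus C_0$ we have $|Th|\ge\rho/2$, provided that $\sigma\le\rho/2$. By \eqref{touch},
$$
\|y_0+v\|=\|G(x)+\tau-v_0\|\le\|y_0\|+\langle w,v+v_0\rangle+\alpha|v+v_0|^2+|v_0| .
$$
The right-hand side differs from $\|y_0\|+\langle w-w_1,v\rangle+\alpha|v|^2+f_1(h)$ by a quantity which tends to zero with $\sigma$, uniformly on $C$. Once this quantity is at most $\alpha\rho^2/4\le\alpha|Th|^2$, we obtain \eqref{global}.

We may also assume that $\sigma$, $|v_0|$ and $|w_1|$ are at most $\alpha$. Then
$$
\langle w-w_1,v\rangle\le\langle w-w_1,dp(Ta)Th\rangle+2\alpha L|Th|^2\qquad\text{and}\qquad|v|\le L|Th| .
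$$
Hence the inequality in the statement holds with
$$
f=f_1+\langle w-w_1,dp(Ta)T\,\cdot\,\rangle\qquad\text{and}\qquad r=r_1+6\alpha L^2|T\cdot|^2 .
$$
We have $\|\tau_1\|\le2\alpha$, $\|f\|\le\alpha(1+2L\|T\|)$ and $r\in\Sq(\alpha(1+6dL^2\|T\|^2))$. Since $L$ and $T$ do not depend on $\alpha$, it suffices to take $\alpha$ small.
\end{proof}

\begin{proposition}\label{nonhomogeneous}
For every $\eps>0$ there is $W\in\Qd(X;F)$ with $\|W\|_{\Qd}\le\eps$ such that $\|G(\cdot)+W(\cdot)\|$ attains its supremum over $C$.
\end{proposition}

\begin{proof}
The function $M(A)=\max_{t\in D}\|p(t)+A(t)\|$ is convex on the finite dimensional space of affine maps $A\colon\R^d\to F$. At almost every $A$ it is positive and differentiable. Fix such an $A$. If the maximum is attained at $t$ and $y'\in S_{F'}$ norms $p(t)+A(t)$, then $B\mapsto y'(B(t))$ is a subgradient of $M$ at $A$, so it is the derivative. Its values at constant maps determine $y'$, and its values at linear maps then determine $t$. Thus, after adding a small affine map to $p$ and normalizing, we may assume that $\|p(\cdot)\|$ has maximum $1$ on $D$, attained at a single point. By compactness there is $\kappa>0$ such that, for $x,a\in C$,
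\begin{equation}\label{gap}
\|G(x)\|>1-\kappa\ \text{ and }\ \|G(a)\|>1-\kappa\quad\Longrightarrow\quad\|G(x)-G(a)\|\le1/8 .
\end{equation}

Apply Lemma~\ref{vector support} with a small number $\alpha$ in place of $\eps$. Write $y=G(a)+\tau_1$ and $m=\|y\|$. For $x\in C$, let $h=x-a$ and $v=G(x)-G(a)$. Then
\begin{equation}\label{start}
\|y+v\|\le m+f(h)+r(h).
\end{equation}
Taking the supremum over $C$ and using \eqref{size}, we get $m\ge1-7\alpha$ and $\|G(a)\|\ge1-8\alpha$. Let $L$ be such that $\|p(\bar t)-p(t)\|\le L|\bar t-t|$ on $D$, and define
$$
r_1=r+2L\big(\alpha^{-1}f^2+\alpha|T\cdot|^2\big).
$$
Then $r_1\in\Sq(b\alpha)$ for a constant $b$ independent of $\alpha$, and
\begin{equation}\label{absorb}
r(h)+4|f(h)|\,\|v\|\le r_1(h).
\end{equation}
Put $\theta=f(h)+2r_1(h)$ and $W(x)=\tau_1-\theta\,y/m$. By \eqref{size}, both $\|W\|_{\Qd}$ and $\sup_C|\theta|$ tend to zero with $\alpha$. So we can fix $\alpha$ such that
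$$
\|W\|_{\Qd}\le\eps,\qquad\sup_C|\theta|\le\tfrac12\le m,\qquad\|G(a)\|>1-\kappa,\qquad1-\kappa+\|W\|_{\Qd}\le m .
$$

Since $(G+W)(a)=y$, it remains to show that $\|(G+W)(x)\|\le m$ for all $x\in C$. If $\|v\|>1/8$, then $\|G(x)\|\le1-\kappa$ by \eqref{gap}, and we are done. If $\|v\|\le1/8$, we write
$$
(G+W)(x)=\Big(1-\frac\theta m\Big)(y+v)+\frac\theta m\,v .
$$
Using $\big|\|y+v\|-m\big|\le\|v\|$, and then \eqref{start} and \eqref{absorb}, we obtain
\begin{align*}
\|(G+W)(x)\|&\le\|y+v\|-\theta+\frac{2|\theta|\,\|v\|}{m}\\
&\le m+r(h)-2r_1(h)+4\|v\|\big(|f(h)|+2r_1(h)\big)\\
&\le m+r(h)+4|f(h)|\,\|v\|-r_1(h)\le m .\qedhere
\end{align*}
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $X$ and $Y$ be real Banach spaces and let $N\ge2$. Then the set $\NAP(^NX;Y)\cap\Pol_A(^NX;Y)$ is dense in $\Pol_A(^NX;Y)$.
\end{theorem}

\begin{proof}
It is enough to approximate a nonzero polynomial $P$ of finite type. Let $0<\eps<\|P\|/2$. Proposition~\ref{nonhomogeneous}, with $G=P$ and $C=B_X$, gives $W\in\Qd(X;Y)$ with $\|W\|_{\Qd}\le\eps$ such that $\|P(\cdot)+W(\cdot)\|$ attains its supremum over $B_X$. Lemma~\ref{homogenization} then gives a norm attaining $Q\in\Pol_A(^NX;Y)$ with $\|Q-P\|\le2\eps$.
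\end{proof}

Combining the theorem with (F1), we obtain the following.

\begin{corollary}\label{weakly continuous}
Let $X$ and $Y$ be real Banach spaces such that $X'$ has the approximation property, and let $N\ge2$. Every $P\in\Pol(^NX;Y)$ that is weakly continuous on bounded sets is a limit of norm attaining polynomials.
\end{corollary}

Proposition~\ref{nonhomogeneous} also applies when $G$ is linear. Thus every finite rank operator between real Banach spaces attains its supremum on the unit ball after the addition of an arbitrarily small polynomial of degree at most two.

\section{Examples on spaces containing \texorpdfstring{$c_0$}{c0}}

Approximability of a polynomial does not depend on the choice of an equivalent norm, so Theorem~\ref{main} yields isomorphic statements. Suppose that $X$ has the Dunford-Pettis property and does not contain $\ell_1$, and that $X'$ has the approximation property. By (F1), (F2) and (F3), all scalar-valued homogeneous polynomials on $X$ are approximable. This gives our first example, where the case $N=1$ is the Bishop-Phelps theorem.

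\begin{example}\label{c0}
Let $X$ be isomorphic to $c_0$, or to $C(K)$ for an infinite scattered compact space $K$. Then $X$ fails the Radon-Nikod\'ym property, but $\NAP(^NX)$ is dense in $\Pol(^NX)$ for every $N$.
\end{example}

The examples of \cite{CLM} are built on preduals of Lorentz sequence spaces. Let $w=(w_i)_i$ be an \emph{admissible} sequence, that is, a nonincreasing null sequence with $w_1=1$ and $\sum_iw_i=\infty$. Put $\Omega(m)=w_1+\dots+w_m$. The space $d_*(w,1)$ consists of the sequences $x$ for which
$$
\lim_{m\to\infty}\ \sup_{\#A=m}\frac1{\Omega(m)}\sum_{i\in A}|x(i)|=0,\qquad\text{with}\quad\|x\|=\sup_{m}\ \sup_{\#A=m}\frac1{\Omega(m)}\sum_{i\in A}|x(i)| .
$$
Its unit vectors $(e_i)_i$ form a shrinking basis. Let $N\ge2$. Jim\'enez Sevilla and Pay\'a \cite{JP} proved that the norm attaining $N$-homogeneous polynomials are not dense when $w\in\ell_N$. They also proved that all $N$-homogeneous polynomials are weakly sequentially continuous when $w\notin\ell_N$, and deduced density for the usual norm. By (F2) and Corollary~\ref{weakly continuous}, the choice of the norm is irrelevant in the second case.

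\begin{example}
Let $N\ge2$. The set $\NAP(^Nd_*(w,1))$ is dense in $\Pol(^Nd_*(w,1))$ for every equivalent norm if and only if $w\notin\ell_N$.
\end{example}

We turn to the sharpness of our results. The next proposition shows that the approximation property cannot be omitted from Corollary~\ref{weakly continuous}. Its proof adapts Mart\'in's construction of compact operators that are not limits of norm attaining ones \cite{Martin}.

\begin{proposition}\label{subspaces}
Let $X$ be a closed subspace of $c_0$, with the supremum norm. Then the closure of $\NAP(^2X)$ is $\Pol_A(^2X)$. Every polynomial on $X$ is weakly continuous on bounded sets, but $X$ can be chosen so that $\Pol_A(^2X)\ne\Pol(^2X)$.
\end{proposition}

\begin{proof}
Subspaces of $c_0$ have the Dunford-Pettis property and separable duals. Hence their scalar-valued polynomials are weakly continuous on bounded sets, and their operators into Hilbert spaces are compact.

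In view of Theorem~\ref{main}, for the first assertion we need only show that a norm attaining $Q\in\Pol(^2X)$ is approximable. We may suppose that $Q(a)=\|Q\|$ with $a\in B_X$. The subspace
$$
X_0=\{h\in X:\ h(i)=0\text{ whenever }|a(i)|\ge1/2\}
$$
has finite codimension, and $a\pm h\in B_X$ for $h\in X_0$ with $\|h\|\le1/2$. By \eqref{midpoint}, $Q\le0$ on $X_0$. Thus $Q(h)=-\|Rh\|^2$ on $X_0$ for some operator $R$ into a Hilbert space. Being compact, $R$ is a limit of finite rank operators, so $Q|_{X_0}$ is approximable. If $\pi$ is a projection from $X$ onto $X_0$, then $Q(x)-Q(\pi x)=\check Q(x-\pi x,x+\pi x)$ is of finite type. Hence $Q$ is approximable.

Now let $Z_1$ be a closed subspace of $c_0$ without the approximation property. Then $Z_1'$ also fails this property, so some compact operator $S$ into $Z_1'$ is not a limit of finite rank operators \cite[Theorems~2.d.6, 1.e.7 and 1.e.4]{LT}. Every compact operator factors through a closed subspace of $c_0$ \cite{Terz}. We thus obtain a closed subspace $Z_2$ of $c_0$ and an operator $S_2\colon Z_2\to Z_1'$ that is not a limit of finite rank operators. The space $X=Z_1\oplus_\infty Z_2$ embeds isometrically in $c_0$, and the polynomial $Q(z_1,z_2)=(S_2z_2)(z_1)$ is not approximable.
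\end{proof}

The counterexamples on $d_*(w,1)$ come from segments in the unit ball along which a quadratic form is positive. We now show that such segments can be produced by renorming under very general conditions.

\begin{lemma}\label{segments}
Suppose that $X$ contains an isomorphic copy of $c_0$ and that $Q\in\Pol(^2X)$ is not weakly sequentially continuous. After replacing $Q$ by $-Q$ if necessary, there exist an equivalent norm on $X$ with unit ball $B$, a bounded set $E\subset X$ and $c>0$ such that:
\begin{enumerate}
\item[(i)] $Q\ge c$ on $E$, and $\sup_BQ>\sup_B(-Q)$;
\item[(ii)] for every $x\in B$ there are $h\in E$ and $s>0$ with $x\pm sh\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_i\to x$ weakly and $Q(x_i)\not\to Q(x)$, then $Q(x_i-x)\not\to0$. So, up to the sign of $Q$, there are a weakly null sequence $(u_i)_i$ in $B_X$ and $c>0$ with $Q(u_i)\ge2c$ for all $i$. Take an isomorphic embedding $J\colon c_0\to X$ with $\|J\|\le1$, of norm so small that $Q(u_i+Jy)\ge c$ for all $i$ and all $y\in B_{c_0}$. Fix $0<\kappa\le1$ with $\|Jy\|\ge3\kappa\|y\|$ for all $y$.

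The functions $x'\mapsto|x'(u_i)|$ form a weakly null sequence in $C(B_{X'},w^*)$. By Mazur's theorem, for each $n$ there are a finite set $I_n$ and numbers $\sigma_{n,i}>0$, $i\in I_n$, with sum $1$ and such that $\sum_i\sigma_{n,i}|x'(u_i)|\le2^{-n}$ on $B_{X'}$. Consequently
\begin{equation}\label{mazur}
\Big\|\sum_{i\in I_n}\alpha_iu_i\Big\|\le2^{-n}\qquad\text{whenever }|\alpha_i|\le\sigma_{n,i}\text{ for all }i\in I_n .
\end{equation}
Since $\ell_1^k$ embeds isometrically in $\ell_\infty^{2^k}$, there are vectors $y_{n,i}\in c_0$ such that
$$
\Big\|\sum_{n}\sum_{i\in I_n}\alpha_{n,i}y_{n,i}\Big\|=\max_n\sum_{i\in I_n}|\alpha_{n,i}|
$$
for all finitely supported families $\alpha=(\alpha_{n,i})$. Let $\mathcal A$ be the set of such families with $|\alpha_{n,i}|\le\sigma_{n,i}$. For $\alpha\in\mathcal A$ write $U\alpha=\sum\alpha_{n,i}u_i$ and $V\alpha=\sum\alpha_{n,i}y_{n,i}$. Let $E$ be the set of the vectors $h_{n,i}=u_i+Jy_{n,i}$. For $L>0$, define
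$$
B=\overline{\{U\alpha+JV\alpha+\kappa b+tu_1:\ \alpha\in\mathcal A,\ b\in B_X,\ |t|\le L\}} .
$$
This is the unit ball of an equivalent norm. The vectors $k=U\alpha+JV\alpha+\kappa b$ have norm at most $3$, and
$$
-Q(k+tu_1)\le-Q(k)+\check Q(k,u_1)^2/Q(u_1).
$$
Hence $\sup_B(-Q)$ is bounded independently of $L$, whereas $\sup_BQ\ge2cL^2$. So (i) holds if $L$ is large.

To prove (ii), write $x=\lim_j(U\alpha^j+JV\alpha^j+\kappa b_j+t_ju_1)$. We may assume that $(t_j)_j$ converges and that $(\alpha^j)_j$ converges coordinatewise to a family $\alpha$. Suppose first that $|\alpha_{n,i}|<\sigma_{n,i}$ for some pair $(n,i)$, and let $s=(\sigma_{n,i}-|\alpha_{n,i}|)/2$. For large $j$ we can add $\pm s$ to that coordinate of $\alpha^j$ without leaving $\mathcal A$. Therefore $x\pm sh_{n,i}\in B$.

It remains to rule out that $|\alpha_{n,i}|=\sigma_{n,i}$ for all $(n,i)$. By \eqref{mazur}, $(U\alpha^j)_j$ converges in norm, and hence so does $(JV\alpha^j+\kappa b_j)_j$. Thus there is $j_0$ such that $\|JV\alpha^j-JV\alpha^{j_0}\|\le5\kappa/2$ for $j\ge j_0$, which gives $\|V\alpha^j-V\alpha^{j_0}\|\le5/6$. Choose $n$ with $\alpha^{j_0}_{n,i}=0$ for all $i\in I_n$. Then
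$$
\sum_{i\in I_n}|\alpha_{n,i}|=\lim_j\sum_{i\in I_n}|\alpha^j_{n,i}|\le\frac56<\sum_{i\in I_n}\sigma_{n,i} .\qedhere
$$
\end{proof}

\begin{theorem}\label{renorming}
Suppose that the real Banach space $X$ contains an isomorphic copy of $c_0$, and that $Q\in\Pol(^2X)$ is not weakly sequentially continuous. Then $X$ has an equivalent norm for which $Q$ is not a limit of elements of $\NAP(^2X)$, and $\NAP(^NX)$ is not dense in $\Pol(^NX)$ for any $N\ge2$.
\end{theorem}

\begin{proof}
Give $X$ the norm of Lemma~\ref{segments}. If $R\in\Pol(^2X)$ is close enough to $Q$, then $R>0$ on $E$ and $\sup_BR>\sup_B(-R)$. If $R$ attained its norm at $x$, we would have $R(x)=\|R\|$, and (ii) would contradict \eqref{midpoint}.

Now let $N\ge3$. Take $u\in S_{X'}$ and consider $P=u^N+\gamma\,u^{N-2}Q$, with $\gamma>0$. There is a constant $A$, independent of $\gamma$, such that for all $h\in E$ and all $x\in B$ with $u(x)\ge1/2$,
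\begin{align*}
\frac{d^2}{ds^2}P(x+sh)\Big|_{s=0}&\ge2^{2-N}\big(u(h)^2+2\gamma c\big)-\gamma A|u(h)|\\
&\ge2^{3-N}\gamma c-2^{N-4}\gamma^2A^2 .
\end{align*}
Fix $\gamma$ so small that the last quantity is positive and $\gamma\|Q\|<1/4$. If $R\in\Pol(^NX)$ is close enough to $P$, then $\|R-u^N\|\le1/4$ and the corresponding second derivatives of $R$ are positive too. Suppose that $R$ attains its norm at $x$. Replacing $x$ by $-x$ if needed, we have $u(x)\ge0$. As $\|R\|\ge3/4$, we get $u(x)^N\ge1/2$, so $u(x)\ge1/2$ and $R(x)=\|R\|$. By (ii), some function $s\mapsto R(x+sh)$ with $h\in E$ has a local maximum at $0$. This contradicts the positivity of its second derivative.
\end{proof}

\begin{corollary}\label{characterization}
Let $X$ be a real Banach space.
\begin{enumerate}
\item[(a)] Suppose that $X$ contains $c_0$ but not $\ell_1$, and that $X'$ has the approximation property. Then $Q\in\Pol(^2X)$ is a limit of norm attaining polynomials for every equivalent norm if and only if $Q$ is approximable.
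\item[(b)] Suppose that $X$ has a shrinking unconditional basis. Then $\NAP(^2X)$ is dense in $\Pol(^2X)$ for every equivalent norm if and only if $X$ is reflexive or $\Pol(^2X)=\Pol_A(^2X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under the hypotheses of (a), a polynomial that is not approximable is not weakly sequentially continuous, by (F1) and (F2). So (a) follows from Theorems~\ref{main} and~\ref{renorming}. In (b), if $X$ is reflexive, it has the Radon-Nikod\'ym property and density follows from \cite[Theorem~2.7]{ChoiKim}. Otherwise $X$ contains $c_0$, by James' theorem \cite[Section~1.c]{LT}. Since $X'$ has a basis, (a) applies.
\end{proof}

For instance, let $1<p<\infty$. By Pitt's theorem, the $2$-homogeneous polynomials on $c_0\oplus\ell_p$ are all approximable if $p>2$. If $p\le2$, the form $\sum_ix(i)^2$ on $\ell_p$ is not weakly sequentially continuous. Thus $c_0\oplus\ell_p$ satisfies the Bishop-Phelps theorem in degree two for all equivalent norms exactly when $p>2$, although each summand satisfies it for all equivalent norms and every such $p$.

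\section{On a quantitative version of the polynomial Bishop-Phelps theorem}

Bollob\'as \cite{Boll} showed that a functional which almost attains its norm at $x_0$ is close to one which attains its norm at a point near $x_0$, with estimates that do not depend on the space. The study of this property for operators began in \cite{AAGM}. Theorem~\ref{principle} controls the position of the maximizer, and this leads to a polynomial version. We say that $P\in\Pol(^NX)$ has \emph{rank at most $d$} if $P=p\circ T$ for some operator $T\colon X\to\R^d$ and some $N$-homogeneous polynomial $p$ on $\R^d$.

\begin{theorem}\label{bollobas}
For $N\ge2$ and $d\in\N$ there is a constant $c_{N,d}>0$ with the following property. Let $X$ be a real Banach space, let $P\in\Pol(^NX)$ have norm one and rank at most $d$, and let $0<\eps<1$. If $x_0\in S_X$ satisfies
$$
|P(x_0)|>1-c_{N,d}\,\eps^{3+d/2},
$$
then there exist $Q\in\Pol_A(^NX)$ and $a\in S_X$ such that
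$$
|Q(a)|=\|Q\|=1,\qquad\|a-x_0\|<\eps\qquad\text{and}\qquad\|Q-P\|<\eps .
$$
\end{theorem}

\begin{proof}
We may assume that $P(x_0)>0$. The polynomial $P$ factors through a quotient $X/Z$ of dimension at most $d$. An Auerbach basis of this quotient gives $u_1,\dots,u_d\in B_{X'}$ such that $\|h+Z\|\le\sum_k|u_k(h)|$ for all $h\in X$. Let $L^2=dN^{N+2}/N!$ and $T=L(u_1,\dots,u_d)$. For $x\in B_X$ and $h\in X$,
$$
N(N-1)\,\check P(x,\dots,x,h,h)\le\frac{N^{N+2}}{N!}\|h+Z\|^2\le|Th|^2 .
$$
Hence $P-|T\cdot|^2$ is concave on $B_X$, and $|T\cdot|^2\in\Sq(dL^2)$.

Put $\alpha=\eps/45$ and $c_{N,d}=c(d,dL^2)\,45^{-3-d/2}$, where $c(\cdot,\cdot)$ is the constant of Theorem~\ref{principle}. That theorem, applied with $\alpha$ in place of $\eps$, gives $a\in B_X$ with $\|a-x_0\|\le\alpha$ and a function $\theta=f(\cdot-a)+r(\cdot-a)$ such that $P-\theta\le P(a)$ on $B_X$. Here $\|f\|\le\alpha$ and $r\in\Sq(\alpha)$. Evaluating at $x_0$, we get $P(a)\ge1-3\alpha$. By \eqref{size}, $P-\theta\ge-1-6\alpha$ on $B_X$. Therefore $W=5\alpha-\theta$ satisfies $\|W\|_{\Qd}\le11\alpha<1/2$ and
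$$
|(P+W)(x)|\le P(a)+5\alpha=(P+W)(a)\qquad\text{for all }x\in B_X .
$$
By Lemma~\ref{homogenization}, $a\in S_X$ and some $Q_1\in\Pol_A(^NX)$ with $\|Q_1-P\|\le22\alpha$ attains its norm at $a$. Then $Q=Q_1/\|Q_1\|$ satisfies $\|Q-P\|\le44\alpha<\eps$.
\end{proof}

We finish by showing that the modulus must depend on the rank, even on a single space. The argument is a finite rank variant of the counterexamples in \cite[Section~4]{CLM}.

\begin{proposition}\label{no uniform}
Let $w\in\ell_2$ be admissible and let $X=d_*(w,1)$. There is $\eps>0$ with the following property. For every $\eta>0$ there are a finite type polynomial $P\in\Pol(^2X)$ of norm one and $x_0\in S_X$ with $P(x_0)>1-\eta$, such that no $Q\in\Pol(^2X)$ with $\|Q-P\|<\eps$ attains its norm at a point $a\in B_X$ with $\|a-x_0\|<\eps$.
\end{proposition}

\begin{proof}
Since $w\in\ell_2$, the inclusion of $X$ in $\ell_2$ is bounded \cite[Section~3]{CLM}. Let $\mu=\sup_{x\in B_X}\sum_ix(i)^2$ and $\eps=\min\{1/4,1/\mu\}$. Given $0<\eta<1$, choose $x_0\in S_X$ with $\sum_ix_0(i)^2>(1-\eta)\mu$. Then choose $m_0$ such that $\sum_{i\in A}|x_0(i)|\le\Omega(\#A)/4$ whenever $\#A\ge m_0$. Finally, take $n$ so large that
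$$
\Omega(n)/n<w_{m_0}\qquad\text{and}\qquad\sum_{i\le n}x_0(i)^2>(1-\eta)\mu .
$$
Let $P$ be the norm one positive multiple of $\sum_{i\le n}x(i)^2$. Then $P(x_0)>1-\eta$, and $P(e_i)\ge1/\mu$ for $i\le n$.

Suppose that $Q$ and $a$ as in the statement exist. Since $P\ge0$ and $\eps\le1/4$, we have $Q(a)=\|Q\|$. There is $i\le n$ with $|a(i)|\le\Omega(n)/n$. Put $\delta=\min\{w_{m_0}-|a(i)|,1/2\}>0$, and let $A$ be a set of cardinality $m$ containing $i$. If $m<m_0$, then
$$
\sum_{j\in A}|(a\pm\delta e_i)(j)|\le\Omega(m-1)+w_{m_0}\le\Omega(m),
$$
where $\Omega(0)=0$. If $m\ge m_0$, the same sum is at most $\Omega(m)/2+1/2\le\Omega(m)$, because $\|a-x_0\|<1/4$. Hence $a\pm\delta e_i\in B_X$, and \eqref{midpoint} gives $Q(e_i)\le0$. But $Q(e_i)>1/\mu-\eps\ge0$, a contradiction.
\end{proof}

\end{document}
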